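\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Regular $4$-critical graphs of every degree and connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$4$-critical} if it has no $3$-coloring although each of its proper subgraphs has one. Dirac conjectured in 1960 that for every $r\ge 3$ some $4$-critical graph is $r$-connected. Erd\H{o}s conjectured in 1989 that for every $r\ge 3$ some $4$-critical graph is $r$-regular. Examples were known for $r\le 6$ and for even $r\le 16$.

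We prove both conjectures. For every $r\ge 5$ we construct $4$-critical graphs of arbitrarily large odd girth that are both $r$-regular and $r$-connected. They are quadrangulations of surfaces of large genus. To show that they are critical, we adapt Postle's collapsible sets. For each edge, we collapse a bipartite part of the graph to a single vertex, chosen so that what remains contains the edge and lies in the projective plane.
\end{abstract}

\section{Introduction}

Graphs are finite unless we say otherwise. Parallel edges occur in the intermediate steps of our construction, but the graphs it produces are simple. A graph is \emph{$k$-critical} if it is minimal, under taking subgraphs, among the graphs with no $(k-1)$-coloring.

\subsection{The Conjectures of Dirac and Erd\H{o}s}

The $3$-critical graphs are the odd cycles, so their degrees and their connectivity all equal two. The familiar $4$-critical graphs, such as the odd wheels and the graphs built from $K_4$ by Ore-compositions, have many vertices of degree three. How far from these can a $4$-critical graph be?

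Simonovits~\cite{Sim} and Toft~\cite{Toft} showed that the minimum degree can be arbitrarily large. The following two conjectures ask for more; see~\cite{DMP2} for their history.

\begin{conjecture}[Dirac, 1960]\label{DiracConj}
For every $r\ge 3$, there is an $r$-connected $4$-critical graph.
\end{conjecture}

\begin{conjecture}[Erd\H{o}s~\cite{Erdos}]\label{ErdosConj}
For every $r\ge 3$, there is an $r$-regular $4$-critical graph.
\end{conjecture}

For $r=3$ one takes $K_4$. Gallai~\cite{Gallai} constructed $4$-regular examples, Jensen (see~\cite{DMP2}) a $5$-regular one, and Pyatkin~\cite{Pyatkin} a $6$-regular one. Dobrynin, Mel'nikov and Pyatkin~\cite{DMP1,DMP2,DMP3} then found further examples among circulant graphs:

\begin{theorem}[Dobrynin, Mel'nikov and Pyatkin]
For each $r\in\{6,8,10,12,14,16\}$, there is an $r$-regular $r$-connected $4$-critical graph.
\end{theorem}

As far as we know, no other case of Conjecture~\ref{ErdosConj} has been settled, nor any case of Conjecture~\ref{DiracConj} with $r>16$. Our main theorem covers all remaining values of $r$.

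\begin{theorem}\label{Main}
For all integers $r\ge 5$ and $g\ge 3$, there is an $r$-regular $r$-connected $4$-critical graph with no odd cycle of length at most $g$.
\end{theorem}

Letting $g$ grow gives infinitely many such graphs for each $r\ge5$. Together with $K_4$ and Gallai's graphs, we obtain:

\begin{corollary}
Conjectures~\ref{DiracConj} and~\ref{ErdosConj} are true.
\end{corollary}

\subsection{Collapsible Sets and Quadrangulations}

Regular graphs with no $3$-coloring are plentiful. The difficulty is to color $G-e$ for every edge $e$, and for this we borrow a reduction from the study of sparse critical graphs.

The \emph{boundary} of a set $R\subseteq V(G)$ consists of the vertices of $R$ that have a neighbor outside $R$. Building on the identifications of Kostochka and Yancey~\cite{KY}, Postle~\cite{Postle} called a proper subset $R$ of a $4$-critical graph \emph{collapsible} if every $3$-coloring of $G[R]$ is constant on the boundary. He showed that shrinking such a set to one vertex yields another $4$-critical graph, its \emph{critical complement}.

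We use this reduction in the opposite direction, deducing that an edge is critical in $G$ from a coloring of the complement. For that purpose it is enough that \emph{some} $3$-coloring of $G[R]$ is constant on the boundary. Highly connected graphs can have many sets with this weaker property, and we choose a different one for each edge. Our complements lie in the projective plane, where $3$-colorability of triangle-free graphs is understood~\cite{GT}:

\begin{theorem}[Gimbel and Thomassen]\label{Projective}
Let $K$ be a simple triangle-free graph embedded in the projective plane. If $K$ is not $3$-colorable, then $K$ has a subgraph each of whose faces is an open disc bounded by a $4$-cycle.
\end{theorem}

To state our criterion we need some terminology. A \emph{surface} is compact and connected, and it is \emph{closed} if its boundary is empty. A \emph{quadrangulation} of a surface is an embedded graph that contains the boundary of the surface, and in which every face is an open disc bounded by a closed walk of length four. Homotopies of walks always fix the ends.

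\begin{definition}
Let $G$ be a quadrangulation of a closed surface. A \emph{twist} in $G$ is a cycle $Z=z_0z_1\ldots z_{2m-1}$ with $m$ even, together with $m$ edges $z_iz_{i+m}$ called \emph{rungs}, such that
\begin{enumerate}
\item each $4$-cycle $z_iz_{i+1}z_{i+m+1}z_{i+m}$ bounds a face (indices modulo $2m$), and
\item deleting the rungs from $G$ leaves a bipartite graph.
\end{enumerate}
We call the two classes of this bipartite graph \emph{black} and \emph{white}. The closures of the $m$ faces in (1) form a M\"obius band bounded by $Z$, which we denote by $\Lambda$. The twist is \emph{$\ell$-wide} if
\begin{enumerate}
\item[(W1)] every closed walk in $G$ of length at most $\ell$ is contractible, and
\item[(W2)] every walk in $G$ of length at most $\ell$ with both ends on $Z$ is homotopic to a walk in $\Lambda$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{Criterion}
Let $G$ be a quadrangulation of a closed surface with minimum degree at least four. If $G$ has a $14$-wide twist, then $G$ is $4$-critical.
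\end{theorem}

\begin{theorem}\label{Existence}
For all $r\ge 5$ and $\ell\ge 4$, some closed surface has an $r$-regular quadrangulation with an $\ell$-wide twist.
\end{theorem}

That a twist prevents $3$-colorability is an instance of a known parity obstruction. It was found by Youngs~\cite{Youngs} for the projective plane. Archdeacon, Hutchinson, Nakamoto, Negami and Ota~\cite{AHNNO} and Mohar and Seymour~\cite{MS} extended it to other surfaces. The coloring theorems for quadrangulations in~\cite{DKT,MS} assume a width that is large in terms of the genus. They do not apply here, because an $r$-regular quadrangulation on $n$ vertices has Euler characteristic $(4-r)n/4$. The point of Theorem~\ref{Criterion} is that the required width depends on neither the genus nor the degrees.

\subsection{Organization of the Paper}

Section~\ref{SecTwist} treats short cycles and the parity obstruction. In Section~\ref{SecCollapse}, we introduce weakly collapsible sets and prove Theorem~\ref{Criterion}. In Section~\ref{SecConstruct}, we prove Theorem~\ref{Existence}. Section~\ref{SecConn} shows that a regular quadrangulation with no short noncontractible closed walk has the largest possible connectivity. We deduce Theorem~\ref{Main} in Section~\ref{SecMain} and list some questions in Section~\ref{SecOpen}.

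\section{Quadrangulations and Twists}\label{SecTwist}

\subsection{Short Cycles}

We use standard facts about surfaces, for which we refer to~\cite{MT}. In particular, a contractible cycle bounds a disc. Here loops and pairs of parallel edges count as cycles of lengths one and two.

\begin{lemma}\label{Short}
Let $G$ be a quadrangulation of a closed surface with minimum degree at least four, and let $C$ be a contractible cycle of length $t$. Then $t$ is even and $t\ge 4$. If $t=4$, then $C$ bounds a face.
\end{lemma}
\begin{proof}
Let $D$ be a closed disc bounded by $C$. Suppose that $D$ contains $i$ interior vertices, $e$ edges and $f$ faces, and that $j$ ends of interior edges lie on $C$. Then $4f=2e-t$, so $t$ is even. Euler's formula $(i+t)-e+f=1$ now gives $2e=4i+3t-4$. Summing degrees in $D$ gives $2e\ge 4i+2t+j$. Hence $j\le t-4$, and so $t\ge4$. If $t=4$, then $j=0$. Since $G$ is connected, the interior of $D$ is then a face.
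\end{proof}

So if such a graph satisfies (W1) with $\ell\ge4$, then it is simple, each of its $4$-cycles bounds a face, and it has no odd cycle of length at most $\ell$.

\subsection{The Parity Obstruction}

We include a short proof of the case of the obstruction from~\cite{AHNNO,MS,Youngs} that we need.

\begin{lemma}\label{Parity}
A quadrangulation of a closed surface that has a twist is not $3$-colorable.
\end{lemma}
\begin{proof}
Suppose that $\phi$ is a proper coloring with colors in $\mathbb{Z}_3$. For adjacent vertices $u,v$, let $\sigma(u,v)\in\{1,-1\}$ be congruent to $\phi(v)-\phi(u)$ modulo three. For a closed walk $W$, let $\sigma(W)$ be the product of $\sigma$ over the steps of $W$. The sum of the four signs around a face is even and divisible by three, and hence is zero. Thus $\sigma(W)=1$ for every facial walk $W$.

If $e$ is not a rung, let $\tau(e)=\sigma(u,v)$, where $u$ is the black end of $e$ and $v$ is the white end. Consider a closed walk $W$ that has no rungs and has length divisible by four. It takes an even number of steps from white to black, so $\sigma(W)$ is the product of $\tau$ over its edges. Multiply these products over all faces outside $\Lambda$. Each edge of $Z$ occurs once, no rung occurs, and every other edge occurs twice. Since the length of $Z$ is divisible by four, we obtain $\sigma(Z)=1$.

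Now let $\rho_i=\sigma(z_i,z_{i+m})$. The face $z_iz_{i+1}z_{i+m+1}z_{i+m}$ gives
$$\sigma(z_i,z_{i+1})\,\sigma(z_{i+m},z_{i+m+1})=\rho_i\rho_{i+1}.$$
Multiplying over $0\le i<m$ yields $\sigma(Z)=\rho_0\rho_m=\sigma(z_0,z_m)\sigma(z_m,z_0)=-1$, a contradiction.
\end{proof}

\section{Collapsing onto the Projective Plane}\label{SecCollapse}

\subsection{Weakly Collapsible Sets}

\begin{definition}
A set $R\subsetneq V(G)$ is \emph{weakly collapsible} if some $3$-coloring of $G[R]$ is constant on the boundary of $R$. The \emph{complement} $G/R$ is obtained from $G-R$ by adding a new vertex, the \emph{collapsed vertex}, adjacent to every vertex of $G-R$ that has a neighbor in $R$.
\end{definition}

When $R$ is collapsible, $G/R$ is the critical complement of~\cite{Postle}.

\begin{proposition}\label{Lift}
Let $R$ be weakly collapsible in $G$, and let $e$ be an edge of $G-R$. If $G/R-e$ is $3$-colorable, then so is $G-e$.
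\end{proposition}
\begin{proof}
Take a $3$-coloring of $G/R-e$ and a $3$-coloring of $G[R]$ that is constant on the boundary. Permute the colors of the second so that the boundary has the color of the collapsed vertex. The two colorings then combine to a $3$-coloring of $G-e$.
\end{proof}

The next lemma is standard. We will use it to recognize the surface on which $G/R$ lies.

\begin{lemma}\label{Inject}
Let $M$ be a subsurface of a closed surface $\Sigma$. If neither $M$ nor any component of the closure of $\Sigma\setminus M$ is a disc, then the map $\pi_1(M)\to\pi_1(\Sigma)$ is injective.
\end{lemma}
\begin{proof}
In a surface other than a disc, each boundary circle generates an infinite cyclic subgroup of the fundamental group. So van Kampen's theorem presents $\pi_1(\Sigma)$ as the fundamental group of a graph of groups, with $\pi_1(M)$ as a vertex group. Vertex groups embed in this fundamental group (see~\cite{SW}).
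\end{proof}

\subsection{Every Edge is Critical}

\begin{proof}[Proof of Theorem~\ref{Criterion}]
Let $\Sigma$ be the surface. By Lemma~\ref{Short}, $G$ is simple and triangle-free, and each of its $4$-cycles bounds a face. By Lemma~\ref{Parity}, $G$ is not $3$-colorable. Fix an edge $e$. Since $G$ has no isolated vertices, it remains to $3$-color $G-e$.

Let $P$ be a shortest path from an end of $e$ to $Z$, and let $T=\Lambda\cup P$. As $P$ meets $\Lambda$ only in its last vertex, $\pi_1(T)$ is cyclic. The \emph{depth} of a vertex is its distance in $G$ from $V(Z)\cup V(P)$. Let $Y$ consist of all vertices of depth at most two and all white vertices of depth three. Then $G[Y]$ is connected and contains $e$.

\begin{claim}\label{Leaving}
If $uv\in E(G)$ with $u\in Y$ and $v\notin Y$, then $u$ is white and has depth at least two, and $v$ is black.
\end{claim}
\begin{proof}
Since $v$ has depth at least three, $u$ has depth at least two. So $uv$ is not a rung, and it has one black end and one white end. If $u$ were black, it would have depth two. Then $v$ would be a white vertex of depth three, and so would lie in $Y$.
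\end{proof}

Let $H=G[Y]\cup\Lambda$, regarded as a subset of $\Sigma$.

\begin{claim}\label{Cyclic}
The image of $\pi_1(H)$ in $\pi_1(\Sigma)$ is cyclic.
\end{claim}
\begin{proof}
We first show that every walk $W$ of length at most $7$ with both ends in $T$ is homotopic to a walk in $T$. If both ends lie on $Z$, this is (W2). If both lie on $P$, then the subpath of $P$ between them has length at most $7$, and $W$ is homotopic to it by (W1). Otherwise one end $x$ lies on $P$ and the other lies on $Z$. The subpath of $P$ from $Z$ to $x$ has length at most $7$. Together with $W$, it forms a walk of length at most $14$ with both ends on $Z$, to which (W2) applies.

For each $y\in Y$, choose a shortest path $Q_y$ from $y$ to $V(Z)\cup V(P)$. It has length at most three. For each edge $yy'$ of $G[Y]$, the walk formed by the reverse of $Q_y$, the edge $yy'$ and the path $Q_{y'}$ is therefore homotopic to a walk in $T$. Concatenating these walks shows that every closed walk in $G[Y]$ based at $z_0$ is homotopic to one in $T$. Such closed walks generate $\pi_1(H)$, and $\pi_1(T)$ is cyclic, so the claim follows.
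\end{proof}

Let $N$ be a closed regular neighborhood of $H$ in $\Sigma$. We take it thin enough that it contains no vertex outside $Y$, that every edge with exactly one end in $Y$ crosses $\partial N$ once, and that no other edge meets $\partial N$. Obtain $M$ from $N$ by adding every component of the closure of $\Sigma\setminus N$ that is a disc.

\begin{claim}\label{Mobius}
$M$ is a M\"obius band.
\end{claim}
\begin{proof}
Since $M$ contains $\Lambda$, it is nonorientable. So $\pi_1(M)\to\pi_1(\Sigma)$ is injective by Lemma~\ref{Inject}. The map $\pi_1(H)\to\pi_1(M)$ is surjective, and hence $\pi_1(M)$ is cyclic by Claim~\ref{Cyclic}. Thus $M$ is a M\"obius band or a projective plane. In the second case $M=\Sigma$. This is impossible, since $\Sigma$ has Euler characteristic $|V(G)|-|E(G)|/2\le 0$.
\end{proof}

Let $\Sigma'$ be the closure of $\Sigma\setminus M$. It has a single boundary circle, so it is connected, and by the choice of $M$ it is not a disc. Let $R$ be the set of vertices in $\Sigma'$. An edge crosses $\partial M$ if and only if it has exactly one end in $R$, and then its other end lies in $Y$. By Claim~\ref{Leaving}, every vertex in the boundary of $R$ is black. Since $G[R]$ contains no rung, black and white form a proper coloring of $G[R]$. Hence $R$ is weakly collapsible.

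Shrink $\Sigma'$ to a point $z$. By Claim~\ref{Mobius}, the result is a projective plane $\Pi$. After discarding parallel edges, we obtain an embedding of $G/R$ in $\Pi$ with $z$ as the collapsed vertex. By Claim~\ref{Leaving}, the neighbors of $z$ are white and do not lie on $Z$, so no two of them are adjacent. Thus $G/R$ is triangle-free.

\begin{claim}\label{Colorable}
$G/R-e$ is $3$-colorable.
\end{claim}
\begin{proof}
Otherwise, by Theorem~\ref{Projective}, the interior of $e$ lies in an open disc $D\subseteq\Pi$ bounded by a $4$-cycle $C$ of $G/R-e$.

Suppose first that $z\notin V(C)$. Then $C$ is a $4$-cycle of $G$, and so bounds a face $F$ of $G$. The surface $\Sigma'$ is connected and disjoint from $C$. It cannot lie in $F$, because a surface with one boundary circle that lies in a disc is itself a disc. So $F$ is disjoint from $\Sigma'$, and is an open disc in $\Pi$ bounded by $C$. The other side of $C$ in $\Pi$ is a M\"obius band, and hence $D=F$. But $F$ is disjoint from $e$, a contradiction.

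Now suppose that $z\in V(C)$. The two neighbors of $z$ on $C$ have depth at least two, so the fourth vertex of $C$ has depth at least one. Hence $C$ is disjoint from $T$. The union of $T$ and the interior of $e$ is connected, avoids $C$ and meets $D$. It therefore lies in $D$. But then the disc $D$ contains the M\"obius band $\Lambda$, a contradiction.
\end{proof}

By Claim~\ref{Colorable} and Proposition~\ref{Lift}, $G-e$ is $3$-colorable.
\end{proof}

\section{Constructing Wide Twists}\label{SecConstruct}

Throughout this section, $r\ge5$ is fixed.

\begin{definition}
A \emph{patch} is a bipartite quadrangulation of a surface with boundary in which every vertex lies on the boundary and has degree $r-1$. The cycles forming the boundary are its \emph{cuffs}.
\end{definition}

We will join the cuffs of many patches in pairs, leaving a single cuff to become the twist. For one cuff to be left over, each patch should have an odd number of cuffs. So we begin with a small patch that has one cuff, and pass to a cover of odd degree.

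\subsection{A Patch with Four Vertices}

\begin{lemma}\label{Base}
There is a patch $B$ with four vertices and exactly one cuff.
\end{lemma}
\begin{proof}
Take $r-1$ squares, and label the corners of each in cyclic order as follows. If $r$ is odd, label every square $abcd$. If $r$ is even, label $r-4$ of them $abcd$, and label the other three $abad$, $babc$ and $cdcd$. In both cases, some square is labeled $abcd$, each label occurs at exactly $r-1$ corners, and there is an even number of sides of each of the types $ab$, $bc$, $cd$ and $da$.

Pair up the sides of each type, and glue the paired sides so that the labels match. This yields a quadrangulation of a disjoint union of closed surfaces, in which each vertex corresponds to a cyclic sequence of corners with the same label. Choose the pairing so that the number of vertices is minimum.

We claim that edges of the same type have the same ends. Suppose instead that $e$ and $e'$ have type $xy$, and that their ends labeled $x$ are distinct. Unglue $e$ and $e'$. There are two other ways to pair the four freed sides. The two cyclic sequences of corners labeled $x$ have been opened into two paths, and both new pairings join these paths into one cycle. If the ends labeled $y$ were distinct, the same happens there. If they were equal, their cyclic sequence has been cut into two paths. Only one of the three pairings closes these into two cycles, so some new pairing keeps them in a single cycle. No other vertex is affected. We have thus reduced the number of vertices, a contradiction.

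Each label occurs in two types, and the corresponding corner of a square $abcd$ is incident with sides of both types. By the claim, there is exactly one vertex with each label. So the graph is connected, bipartite and $(r-1)$-regular. Removing the interior of one square $abcd$ gives $B$.
\end{proof}

\subsection{Covers of Odd Degree}

Let $\Gamma$ be the fundamental group of the surface of $B$, based at the vertex $a$, and let $\gamma\in\Gamma$ be the class of the cuff. This surface has Euler characteristic $4-2(r-1)+(r-2)=4-r$. Hence $\Gamma$ is free of rank $r-3\ge2$. In a suitable basis, $\gamma$ is $[x_1,x_2]\cdots[x_{r-4},x_{r-3}]$ or $x_1^2\cdots x_{r-3}^2$, according to whether the surface is orientable. Each of these words is cyclically reduced and is not a proper power. Centralizers of nontrivial elements of a free group are cyclic, so the only elements that commute with $\gamma$ are its powers.

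There are only finitely many walks of a given length in $B$. We may therefore fix a nondecreasing function $f$ from the nonnegative integers to themselves with the following property. If a walk in $B$ of length at most $t$ is homotopic to a walk in the cuff, then it is homotopic to one in the cuff of length at most $f(t)$.

Finite quotients of groups are a standard source of regular maps of large width; see Nedela and \v{S}koviera~\cite{NS}. To control parity, we use the theorem of Iwasawa~\cite{Iwasawa} that free groups are residually finite $p$-groups:

\begin{theorem}[Iwasawa]\label{Residual}
Let $p$ be a prime, and let $S$ be a finite set of nontrivial elements of a free group. Then some homomorphism from that group onto a finite $p$-group has no element of $S$ in its kernel.
\end{theorem}

\begin{lemma}\label{Cover}
For every $L\ge1$, there is a patch such that
\begin{enumerate}
\item the number of cuffs is odd, and they have a common length, which is divisible by four and greater than $L$;
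\item every closed walk of length at most $L$ is contractible;
\item every walk of length $t\le L$ with both ends on the same cuff is homotopic to a walk of length at most $f(t)$ in that cuff.
\end{enumerate}
\end{lemma}
\begin{proof}
For each vertex of $B$, fix a path in the cuff from $a$ to that vertex. These paths extend any walk $W$ in $B$ to a closed walk based at $a$. Let $g_W\in\Gamma$ be its class. Let $S$ be the set of nontrivial elements of the form $g_W$ or $[g_W,\gamma]$, where $W$ has length at most $L$. By Theorem~\ref{Residual}, there is a homomorphism $\theta$ from $\Gamma$ onto a finite $3$-group $Q$ whose kernel avoids $S$. Lift $B$ to the covering surface corresponding to $\ker\theta$. The result is a patch $\widetilde B$.

Let $\widetilde W$ be a walk of length $t\le L$ in $\widetilde B$, and let $W$ be its projection to $B$. If $\widetilde W$ is closed, then $W$ is closed and $\theta(g_W)=1$. By the choice of $\theta$, we have $g_W=1$. So $W$ is contractible, and hence so is $\widetilde W$. This proves (2).

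Suppose that both ends of $\widetilde W$ lie on one cuff. Closing $\widetilde W$ along that cuff shows that $\theta(g_W\gamma^i)=1$ for some integer $i$. Thus $\theta([g_W,\gamma])=1$, and so $[g_W,\gamma]=1$ by the choice of $\theta$. It follows that $g_W$ is a power of $\gamma$. Therefore $W$ is homotopic to a walk of length at most $f(t)$ in the cuff of $B$. Lifting this homotopy proves (3).

Finally, let $s$ be the order of $\theta(\gamma)$. The cover is regular, so it has $|Q|/s$ cuffs, each of length $4s$. The number $|Q|/s$ is a power of three and hence is odd. Since $\gamma^s\ne1$, the cuffs are not contractible, and so $4s>L$ by (2). This proves (1).
\end{proof}

\subsection{Joining the Patches}

\begin{proof}[Proof of Theorem~\ref{Existence}]
Let $t_0=\ell$ and $t_{i+1}=t_i+f(t_i)$ for $i\ge0$. Let $\widetilde B$ be the patch given by Lemma~\ref{Cover} for
$$L=t_\ell+4f(t_\ell).$$
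Suppose that it has $q$ cuffs, each of length $2m$. Then $q$ is odd, $m$ is even, and $m>2f(t_\ell)$.

We need a connected simple graph $J$ with no cycle of length at most $\ell$, in which one vertex $o$ has degree $q-1$ and all others have degree $q$. If $q=1$, take a single vertex. Otherwise, by a theorem of Erd\H{o}s and Sachs~\cite{ES}, there is a connected $q$-regular graph of girth greater than $\ell$. Take $(q-1)/2$ disjoint copies of it, subdivide one edge in each, and identify the subdividing vertices to form $o$.

For each $v\in V(J)$, take a copy $B_v$ of $\widetilde B$, properly colored black and white. Assign distinct cuffs of $B_v$ to the edges of $J$ at $v$. Exactly one cuff $Z=z_0\ldots z_{2m-1}$ is unassigned, and it lies in $B_o$.

For each $uv\in E(J)$, write the two cuffs assigned to $uv$ as $x_0\ldots x_{2m-1}$ and $y_0\ldots y_{2m-1}$, where $x_0$ is black and $y_0$ is white. Join them by the annulus with edges $x_iy_i$ and faces $x_ix_{i+1}y_{i+1}y_i$. Attach to $Z$ the M\"obius band $\Lambda$ with rungs $z_iz_{i+m}$ and faces $z_iz_{i+1}z_{i+m+1}z_{i+m}$. We call these annuli and $\Lambda$ the \emph{bands}, and we call the added edges \emph{cross edges}.

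The result is a quadrangulation $G$ of a closed surface. Every vertex has gained exactly one cross edge, so $G$ is $r$-regular. Every edge other than a rung joins black to white, so $Z$ and its rungs form a twist. It remains to show that this twist is $\ell$-wide.

Call a walk \emph{reduced} if, in the sequence of its cross edges, no two consecutive terms belong to the same band.

\begin{claim}\label{Reduce}
Every walk $W$ of length at most $\ell$ is homotopic to a reduced walk $W'$ of length at most $t_\ell$ whose cross edges form a subsequence of those of $W$.
\end{claim}
\begin{proof}
Suppose that a walk of length at most $t_i$, where $i<\ell$, has two consecutive cross edges in the same band. The subwalk between them lies in one patch and has both ends on the same cuff. By Lemma~\ref{Cover}(3), we may replace it by a homotopic walk of length at most $f(t_i)$ in that cuff. Now push this walk across the faces of the band. This removes the two cross edges, and leaves a walk of length at most $t_{i+1}$. Since $W$ has at most $\ell$ cross edges, the process stops after at most $\ell/2$ steps.
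\end{proof}

\begin{claim}\label{Stay}
Let $W'$ be a reduced walk with at most $\ell$ cross edges and no rungs. If $W'$ starts and ends in the same patch, then it has no cross edges.
\end{claim}
\begin{proof}
The annuli crossed by $W'$ describe a closed walk in $J$ of length at most $\ell$ that never uses the same edge twice in succession. If its length were positive, it would contain a cycle of $J$.
\end{proof}

To verify (W2), let $W$ have length at most $\ell$ and both ends on $Z$, and let $W'$ be given by Claim~\ref{Reduce}. Deleting the rungs of $W'$ splits it into reduced walks with both ends on $Z$. By Claim~\ref{Stay}, each of them lies in $B_o$. As $W'$ is reduced, it therefore has at most one rung. By Lemma~\ref{Cover}(3), $W'$ is homotopic to a walk formed by this rung, if there is one, and at most $2f(t_\ell)$ edges of $Z$. This proves (W2).

To verify (W1), let $W$ be a closed walk of length at most $\ell$. If $W$ has no rung, then $W'$ lies in a single patch by Claim~\ref{Stay}. If $W$ has a rung, we start $W$ at a vertex of $Z$ and apply the preceding paragraph. The ends of a rung are at distance $m>2f(t_\ell)$ in $Z$, so the closed walk obtained there cannot have exactly one rung. Hence $W'$ again lies in a single patch. In both cases $W'$ is contractible by Lemma~\ref{Cover}(2), and so is $W$.
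\end{proof}

\section{Connectivity of Regular Quadrangulations}\label{SecConn}

For $r\ge5$, let $X_r$ be the graph of the tiling of the hyperbolic plane by regular quadrilaterals with angles $2\pi/r$. It is infinite, simple, planar, bipartite, $r$-regular and vertex-transitive.

\begin{lemma}\label{Tiling}
If $S\subseteq V(X_r)$ and $|S|<r$, then $X_r-S$ is connected.
\end{lemma}
\begin{proof}
The boundaries of the tiles that meet the exterior of a sufficiently large disc form a connected subgraph. It avoids $S$ and contains all but finitely many vertices. So it suffices to show that $X_r-S$ has no finite component.

Suppose that it has one, with $n$ vertices and $e$ edges. As $|S|<r$, we have $n\ge2$. The component is planar and bipartite, so $e\le 2n-3$. The $rn-e$ edges of $X_r$ that meet it form a planar bipartite graph on at least three and at most $n+|S|$ vertices. Hence $rn-e\le 2(n+|S|)-4$, and so
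$$2|S|\ge (r-4)n+7\ge 2r-1.$$
This contradicts $|S|<r$.
\end{proof}

\begin{lemma}\label{Connected}
For every $r\ge5$, there is an integer $\ell_r$ with the following property. If $G$ is an $r$-regular quadrangulation of a closed surface and every closed walk of length at most $\ell_r$ in $G$ is contractible, then $G$ is $r$-connected.
\end{lemma}
\begin{proof}
By Lemma~\ref{Tiling} and Menger's theorem, any two vertices at distance two in $X_r$ are joined by $r$ internally disjoint paths. There are only finitely many such pairs up to automorphism. So for some $\rho\ge2$, the paths can always be chosen inside a ball of radius $\rho$. Let $\ell_r=2\rho$.

Make each face of $G$ a regular hyperbolic quadrilateral with angles $2\pi/r$. The angles at each vertex sum to $2\pi$. So the universal cover of the surface is the hyperbolic plane, and $G$ lifts to $X_r$. The covering map is injective on the vertices of each ball of radius $\rho$, since otherwise $G$ would have a noncontractible closed walk of length at most $2\rho$. In particular, $G$ has more than $r$ vertices.

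Let $S$ be a minimal set of vertices such that $G-S$ is disconnected. A vertex $s\in S$ has neighbors $x$ and $y$ in different components of $G-S$. Lift the path $xsy$ to $X_r$, and join its ends by $r$ internally disjoint paths inside a ball of radius $\rho$. These project to $r$ internally disjoint paths from $x$ to $y$ in $G$. Hence $|S|\ge r$.
\end{proof}

\section{Proof of the Main Result}\label{SecMain}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\ell=\max\{14,g,\ell_r\}$. By Theorem~\ref{Existence}, there is an $r$-regular quadrangulation $G$ of a closed surface with an $\ell$-wide twist. By Lemma~\ref{Short}, $G$ is simple and has no odd cycle of length at most $g$. It is $4$-critical by Theorem~\ref{Criterion} and $r$-connected by Lemma~\ref{Connected}.
\end{proof}

\section{Open Questions}\label{SecOpen}

Our graphs are very large, and we have not tried to estimate their order. By contrast, the constructions of Simonovits and Toft reach minimum degree $r$ with a number of vertices that is polynomial in $r$.

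\begin{question}
Is the smallest order of an $r$-regular $4$-critical graph bounded by a polynomial in $r$?
\end{question}

The examples of Dobrynin, Mel'nikov and Pyatkin are vertex-transitive. Our construction singles out one twist and provides no such symmetry.

\begin{question}
Is there a vertex-transitive $4$-critical graph of every degree $r\ge3$?
\end{question}

Finally, although our graphs have no short odd cycles, the obstruction in Lemma~\ref{Parity} depends on their $4$-cycles.

\begin{question}
For which $r$ are there $r$-regular $4$-critical graphs of arbitrarily large girth?
\end{question}

\end{document}
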